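\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{Two Irrational Guards in a Gallery with\\ Single-Digit Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The art gallery problem asks for a smallest set of points, called guards,
that together see all of a given polygon. Meijer and Miltzow found a
monotone polygon with rational vertices whose only optimal solution
consists of two irrational guards. Their polygon has $26$ vertices and
denominators of up to six digits, and their proof uses computer algebra.
We give a short proof of their theorem that can be checked by hand.
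It uses a new polygon with $16$ vertices, whose coordinates are integers
between $-5$ and $9$. The guards must stand at $\pm(3,\sqrt3)$. A central
symmetry reduces the algebra to the fact that $12/(9-t^2)\ge 2$ for
$\sqrt3\le t<3$.
\end{abstract}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.66, every node/.style={font=\small}]
  \draw[gray!25, very thin] (-6,-5) grid (10,10);
  \coordinate (v1) at (-5,-4);  \coordinate (v2) at (-3,-4);
  \coordinate (v3) at (-3,-3);  \coordinate (v4) at (-1,-3);
  \coordinate (v5) at (0,-4);   \coordinate (v6) at (1,-4);
  \coordinate (v7) at (1,-3);   \coordinate (v8) at (5,4);
  \coordinate (v9) at (6,5);    \coordinate (v10) at (9,9);
  \coordinate (v11) at (3,4);   \coordinate (v12) at (3,3);
  \coordinate (v13) at (1,3);   \coordinate (v14) at (0,4);
  \coordinate (v15) at (-1,4);  \coordinate (v16) at (-1,3);
  \coordinate (L) at (-3,-1.732);  \coordinate (R) at (3,1.732);
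  \coordinate (w1) at (-0.577,4);  \coordinate (w2) at (6.672,5.896);
  \coordinate (w3) at (0.577,-4);
  \fill[gray!20] (v1)--(v3)--(v7)--(v8)--(v12)--(v16)--cycle;
  \fill[cyan!25] (v1)--(v2)--(v3)--cycle;
  \fill[cyan!25] (v4)--(v5)--(v6)--(v7)--cycle;
  \fill[cyan!25] (v13)--(v14)--(v15)--(v16)--cycle;
  \fill[cyan!25] (v8)--(v9)--(v10)--(v11)--(v12)--cycle;
  \draw[thick] (v1)--(v2)--(v3)--(v4)--(v5)--(v6)--(v7)--(v8)--(v9)
     --(v10)--(v11)--(v12)--(v13)--(v14)--(v15)--(v16)--cycle;
  \draw[dashed, green!45!black] (L)--(w1) (L)--(w2) (L)--(w3);
  \draw[dashed, red!80!black] (R)--(w1) (R)--(w2) (R)--(w3);
  \foreach \i/\pos in {1/below,2/below,3/below right,4/below,
     5/below left,6/below right,7/right,8/below right,9/below right,
     10/above,11/above left,12/above left,13/above right,
     14/above right,15/left,16/left}
     {\fill (v\i) circle (2pt); \node[\pos] at (v\i) {$v_{\i}$};}
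  \fill[green!45!black] (L) circle (4pt);
  \fill[red!80!black] (R) circle (4pt);
  \node[below] at (L) {$l^\star$};
  \node[above] at (R) {$r^\star$};
  \foreach \p in {w1,w2,w3} {\draw[fill=white] (\p) circle (2.5pt);}
  \node[above] at (w1) {$w_1$};
  \node[right] at (w2) {$w_2$};
\end{tikzpicture}
\caption{The polygon $P$ on the unit grid, with its core (gray), its four
pockets (blue), and the guards $l^\star=(-3,-\sqrt3)$ and
$r^\star=(3,\sqrt3)$.}
\label{fig:polygon}
\end{figure}

\section{Introduction}

Let $P$ be a simple polygon, regarded as a closed region of the plane.
A point $g\in P$ \emph{sees} a point $p\in P$ if $P$ contains the segment
$gp$. A set of points, called \emph{guards}, \emph{guards} $P$ if each
point of $P$ is seen by one of them. The art gallery problem is to find
such a set of minimum size.

The problem goes back to Klee; see~\cite{ORourke}. For a polygon with $n$
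vertices, $\lfloor n/3\rfloor$ guards placed at vertices always
suffice~\cite{Chvatal,Fisk}. Optimal guards can be much harder to
describe. Abrahamsen, Adamaszek, and Miltzow~\cite{AAM17} constructed a
polygon with rational vertices that three guards can cover only from
irrational positions. Meijer and Miltzow~\cite{MM} lowered the number of
guards to two. This is best possible, because the positions from which one
guard sees everything form an intersection of rational
half-planes~\cite{LP}.

We give a simpler proof of their result. We call a polygon \emph{monotone}
if, for some direction, all lines of that direction meet its boundary in
at most two points.

\begin{theorem}[Meijer and Miltzow~\cite{MM}]\label{thm:main}
There is a simple monotone polygon with rational vertices that has exactly
one guard set of minimum size. This set consists of two guards, and all
their coordinates are irrational.
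\end{theorem}

\paragraph{Organization.}
Section~\ref{sub:discussion} compares the two proofs, and
Section~\ref{sub:art} mentions related results.
Section~\ref{sec:preparation} collects the elementary visibility facts
that we use. Section~\ref{sec:polygon} contains the polygon and the proof.
Section~\ref{sec:challenges} explains where the coordinates come from.

\subsection{Discussion}\label{sub:discussion}

\paragraph{Borrowed ideas.}
The general plan is that of~\cite{AAM17,MM}. Pockets are attached to a
central core, and a pocket whose far wall must be shared by two guards
imposes a nonlinear condition on their positions. As in~\cite{MM}, we use
three such pockets. We also choose the guards first and fit a rational
wall to them afterwards, a method introduced in~\cite{AAM17}. Our proof
uses no result of either paper.

\paragraph{What is simpler.}
In~\cite{MM}, four narrow pockets pin the guards to two segments. The three
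shared walls then give three fractional linear inequalities, with
coefficients of up to six digits. This system is solved by computer
(although the authors remark that it could be solved by hand), and a
further geometric argument removes its unwanted solutions. We make three
changes.
\begin{enumerate}
\item The guards are not pinned to segments. Two corners confine them to
  the half-planes $x\le-3$ and $x\ge3$, and this is enough.
\item Two of the shared pockets are images of each other under a point
  reflection. One computation handles both. Together they keep the guards
  within distance $\sqrt3$ of the $x$-axis.
\item For the third shared pocket we derive no relation between the
  guards. We only use that a single point of its wall must be seen, which
  puts one guard at distance at least $\sqrt3$ from the $x$-axis.
\end{enumerate}
The two bounds meet in the one-line estimate~\eqref{eq:squeeze}, whose
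equality case determines both guards.

\paragraph{Boundary guarding.}
The uniqueness argument looks only at boundary points. So the optimal
solution stays the same if the guards only have to see the boundary.

\subsection{Art Gallery Problem}\label{sub:art}

Irrational guards reflect the computational difficulty of the problem.
Its decision version is \ER-complete~\cite{AAM22}, that is,
polynomial-time equivalent to deciding whether a system of integer
polynomial equations has a real solution. This remains true if only the
boundary has to be seen~\cite{StadePB}. If the guards must also stand on
the boundary, Stade~\cite{StadeBB} showed that the problem is in NP. He
did so by studying systems of fractional linear inequalities in two
variables each, and he gave an instance of that variant with three
irrational guards. The examples in~\cite{AAM17,StadeBB} do not give
Theorem~\ref{thm:main}, and we know of no earlier proof other
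than~\cite{MM}.

\section{Preparation}\label{sec:preparation}

\subsection{Basic Definitions}

We will cut our polygon along diagonals into a \emph{core} and four convex
\emph{pockets}. The diagonal that separates a pocket from the core is its
\emph{opening}. A \emph{wall} is a pocket edge that the two guards will
share. We use the following standard description of the kernel
(see~\cite{LP}): a point that lies on the inner side of the supporting
line of every edge of a simple polygon sees that whole polygon.

\subsection{Restricting Guards}\label{sub:restricting}

The boundary of our polygon consists of a \emph{lower} and an \emph{upper
chain}, and $x$ is nondecreasing along each. Two observations restrict the
positions from which a point can be seen.
\begin{enumerate}
\item[(A)] A point that sees a convex vertex lies in the interior angle at
  that vertex, extended to an infinite closed cone.
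\item[(B)] Let $v$ be an endpoint of a non-vertical edge of the upper
  chain. A segment in the polygon that crosses the vertical line through
  $v$ passes through or below $v$. For the lower chain, it passes through
  or above $v$.
\end{enumerate}
In both cases the segment of sight would otherwise leave the polygon.

\subsection{Guarding Pockets}

Fix a pocket and a guard $g$ that is not on the line through its opening.
The \emph{cone of $g$} is the union of the rays from $g$ through the points
of the opening. It is convex.

\begin{lemma}\label{lem:cone}
If $g$ sees the whole opening of a convex pocket, then $g$ sees every point
of the pocket that lies in the cone of $g$.
\end{lemma}

\begin{proof}
Such a point $p$ lies on the ray from $g$ through a point $m$ of the
opening, so $gp\subseteq gm\cup mp$. The segment $gm$ lies in the polygon
by assumption, and $mp$ lies in the pocket by convexity.
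\end{proof}

\section{Complete Polygon}\label{sec:polygon}

\subsection{The Polygon}

Let $P$ be the polygon $v_1v_2\cdots v_{16}$ given by
Table~\ref{tab:vertices} and drawn in Figure~\ref{fig:polygon}.

\begin{table}[ht]
\centering
\caption{The vertices of $P$ in counterclockwise order.}
\label{tab:vertices}
\medskip
\begin{tabular}{|ll|ll|ll|ll|}
\hline
$v_1$ & $(-5,-4)$ & $v_5$ & $(0,-4)$ & $v_9$    & $(6,5)$ & $v_{13}$ & $(1,3)$\\
$v_2$ & $(-3,-4)$ & $v_6$ & $(1,-4)$ & $v_{10}$ & $(9,9)$ & $v_{14}$ & $(0,4)$\\
$v_3$ & $(-3,-3)$ & $v_7$ & $(1,-3)$ & $v_{11}$ & $(3,4)$ & $v_{15}$ & $(-1,4)$\\
$v_4$ & $(-1,-3)$ & $v_8$ & $(5,4)$  & $v_{12}$ & $(3,3)$ & $v_{16}$ & $(-1,3)$\\
\hline
\end{tabular}
\end{table}

The lower chain $v_1v_2\cdots v_{10}$ and the upper chain
$v_1v_{16}v_{15}\cdots v_{10}$ meet only at their ends, so $P$ is simple.
The function $2x+y$ increases strictly along both chains, so $P$ is
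monotone. The core is the hexagon $v_1v_3v_7v_8v_{12}v_{16}$, and the
pockets are as follows.
\begin{center}
\begin{tabular}{llll}
pocket & vertices & opening & wall\\ \hline
left   & $v_1v_2v_3$                & $v_1v_3$       & none\\
top    & $v_{13}v_{14}v_{15}v_{16}$ & $v_{13}v_{16}$ & $v_{14}v_{15}$\\
bottom & $v_4v_5v_6v_7$             & $v_4v_7$       & $v_5v_6$\\
right  & $v_8v_9v_{10}v_{11}v_{12}$ & $v_8v_{12}$    & $v_9v_{10}$
\end{tabular}
\end{center}
The two guards will be
\[
  l^\star=(-3,-\sqrt3)\qquad\text{and}\qquad r^\star=(3,\sqrt3).
\]
The point reflection $p\mapsto-p$ preserves the core, exchanges the top and
bottom pockets, and exchanges $l^\star$ and $r^\star$.

We need two more points,
\[
  w_1=\Bigl(-\frac1{\sqrt3},\,4\Bigr)\qquad\text{and}\qquad
  w_2=\Bigl(\frac{63+6\sqrt3}{11},\,\frac{51+8\sqrt3}{11}\Bigr)
     \approx(6.67,\,5.90).
\]
The point $w_1$ lies on the top wall. Since
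$-1+\frac{2}{3+\sqrt3}=1-\frac{2}{3-\sqrt3}=-\frac1{\sqrt3}$, it also lies
on the ray from $l^\star$ through $v_{16}$ and on the ray from $r^\star$
through $v_{13}$. The point $w_2$ lies on the right wall, whose line is
$4x-3y=9$. It also lies on the ray from $l^\star$ through $v_{12}$ and on
the ray from $r^\star$ through $v_8$, since
\begin{equation}\label{eq:w2}
  w_2=v_{12}+\frac{5+\sqrt3}{11}\,(v_{12}-l^\star)
     =v_8+\frac{4+3\sqrt3}{11}\,(v_8-r^\star).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We show that $\{l^\star,r^\star\}$ guards $P$, and that no other set of at
most two points does.

\paragraph{The two guards see everything.}
The inner sides of the six edges of the core are described by
\[
  |y|\le3,\qquad |7x-4y|\le19,\qquad |x-2y|\le3 .
\]
Both guards satisfy these inequalities strictly. So each of them sees the
whole core, including all four openings. By Lemma~\ref{lem:cone}, it
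remains to cover every pocket by the two cones. Each cone contains the
endpoints of the opening.

\emph{Left pocket.} The vertex $v_2$ is on the ray from $l^\star$ through
$v_3$. So the cone of $l^\star$ contains this pocket.

\emph{Top and bottom pockets.} For the top pocket, the cone of $l^\star$
meets the line $y=4$ in an interval from $w_1$ to a point with $x>1$. The
cone of $r^\star$ meets it in an interval from a point with $x<-1$ to
$w_1$. So the first cone contains the quadrilateral
$v_{13}v_{14}w_1v_{16}$, and the second contains the triangle
$w_1v_{15}v_{16}$. These cover the top pocket. The bottom pocket is
symmetric.

\emph{Right pocket.} The rays from $l^\star$ through $v_8$, $v_9$, and
$v_{12}$ have slopes
\[
  \frac{4+\sqrt3}{8}<\frac{5+\sqrt3}{9}<\frac{3+\sqrt3}{6},
\]
and the last ray contains $w_2$. So the cone of $l^\star$ contains the
triangle $v_8v_9w_2$. The cone of $r^\star$ is bounded by the vertical ray
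through $v_{12}$ and $v_{11}$ and by the ray through $v_8$ and $w_2$. The
latter has slope $(4-\sqrt3)/2$, which is less than the slope $4/3$ of the
wall, so the cone contains $v_{10}$. Hence it contains the rest of the
pocket, the pentagon $v_8w_2v_{10}v_{11}v_{12}$.

\paragraph{No other guards do.}
Consider any set of at most two points that guards $P$. By~(A), the vertex
$v_2$ is seen only from $x\le-3$, and $v_{11}$ only from $x\ge3$. So there
are exactly two guards, and we can write them as
\[
  l=(-1-a,\,-s)\quad\text{and}\quad r=(1+b,\,t),\qquad\text{with } a,b\ge2 .
\]
For $x\ge3$, the lower chain is the path through $(3,\frac12)$, $v_8$,
$v_9$, $v_{10}$, so it lies above the line $y=x-3$. For $x\le-3$, the upper
chain is the segment from $v_1$ to $(-3,-\frac12)$, so it lies below the
line $y=x+3$. Therefore
\begin{equation}\label{eq:range}
  2\le a\le s+2\qquad\text{and}\qquad 2\le b\le t+2 .
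\end{equation}

\emph{Top and bottom pockets.} Consider the wall points $(z,4)$ with
$-1<z<0$. If $l$ sees such a point, then by~(B) it looks through or below
$v_{16}=(-1,3)$. Comparing slopes gives $\frac{3+s}{a}\ge\frac1{1+z}$, that
is,
\[
  z\ge z_0:=-1+\frac{a}{3+s}.
\]
By~\eqref{eq:range} we have $-1<z_0<0$. So $r$ must see $(z,4)$ whenever
$-1<z<z_0$. It looks through or below $v_{13}=(1,3)$, which gives
$\frac{3-t}{b}\ge\frac1{1-z}$. Thus $t<3$ and $z\le1-\frac{b}{3-t}$.
Letting $z$ tend to $z_0$, we obtain
\begin{equation}\label{eq:top}
  t<3\qquad\text{and}\qquad \frac{a}{3+s}+\frac{b}{3-t}\le2 .
\end{equation}
The reflected argument for the bottom wall exchanges $(a,s)$ with $(b,t)$
and gives
\begin{equation}\label{eq:bottom}
  s<3\qquad\text{and}\qquad \frac{b}{3+t}+\frac{a}{3-s}\le2 .
\end{equation}

\emph{Right pocket.} One of the guards sees $w_2$. If $l$ does, then it
looks through or below $v_{12}$. By~\eqref{eq:w2}, $l$ then lies on or
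below the line through $w_2$, $v_{12}$, and $l^\star$. This line has
positive slope and $l$ has $x\le-3$, so $s\ge\sqrt3$.

Suppose instead that $r$ sees $w_2$. Points of $P$ with $x\ge5$ have
$y\ge4$, and $t<3$, so $r$ is strictly to the left of $v_8$. Hence $r$ looks
through or above $v_8$, and lies on or above the line through $w_2$, $v_8$,
and $r^\star$. This line has positive slope and $r$ has $x\ge3$, so
$t\ge\sqrt3$. In either case,
\begin{equation}\label{eq:right}
  \max\{s,t\}\ge\sqrt3 .
\end{equation}

\emph{Combining the bounds.} The conditions
\eqref{eq:range}--\eqref{eq:right} are symmetric in $(a,s)$ and $(b,t)$, so
we may assume $s\le t$. Then $\sqrt3\le t<3$, and
\begin{equation}\label{eq:squeeze}
  2\;\ge\;\frac{a}{3+s}+\frac{b}{3-t}
   \;\ge\;\frac{2}{3+t}+\frac{2}{3-t}
   \;=\;\frac{12}{9-t^2}\;\ge\;2 .
\end{equation}
Equality must hold throughout. This forces $a=b=2$ and $s=t=\sqrt3$, which
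says that $l=l^\star$ and $r=r^\star$.

\medskip
So $\{l^\star,r^\star\}$ is the unique minimum guard set of $P$. To make
both coordinates of each guard irrational, apply the invertible linear map
$(x,y)\mapsto(2x+y,\,y)$, which preserves visibility. The image of $P$ is a
simple polygon with integer vertices, and each vertical line meets its
boundary at most twice. Its unique minimum guard set consists of the two
points $\pm(6+\sqrt3,\,\sqrt3)$.
\end{proof}

\section{Challenges}\label{sec:challenges}

This section explains the choice of coordinates and is not needed for the
proof.

\paragraph{Obtaining $\sqrt3$.}
For $a=b=2$, the inequalities in~\eqref{eq:top} and~\eqref{eq:bottom}
become
\[
  (2+s)(2-t)\ge1\qquad\text{and}\qquad(2-s)(2+t)\ge1 .
\]
Within the square $|s|,|t|<2$ they describe a lens between two hyperbolas.
By symmetry the hyperbolas meet on the diagonal $s=t$, where $4-t^2=1$. So
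the tips of the lens are irrational for no deeper reason than that $3$ is
not a square.

\paragraph{Isolating a tip.}
Both $s$ and $t$ attain their maximum over the lens only at the tip
$(\sqrt3,\sqrt3)$. Hence the third pocket only has to enforce
$\max\{s,t\}\ge\sqrt3$, which a single wall point can do. Its opening
determines this point $w_2$ as the intersection of two rays. As observed
in~\cite{AAM17}, an irrational point lies on at most one rational line, so
there is no freedom left in the direction of the wall. The opening must be
chosen so that this line bounds a valid pocket. The opening from $(3,3)$ to
$(5,4)$ yields the line $4x-3y=9$, which has the lattice points $v_9$ and
$v_{10}$ in suitable positions on either side of $w_2$.

\section{Conclusion}

Two irrational guards are already needed in a monotone $16$-gon with
single-digit integer coordinates. Two symmetric pockets create the
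irrational number, and one point on a third wall forces the guards to use
it. We do not know the smallest number of vertices for which a rational
polygon can require irrational guards.

\end{document}
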